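# The centre of the enveloping algebra for the quasi-simple orthogonal, unitary and symplectic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The centre of the enveloping algebra is determined for every Cayley–Klein algebra of orthogonal, unitary or symplectic type, in any dimension and for any coefficients $\omega_1,\dots,\omega_N$. In the orthogonal and unitary families it is a polynomial algebra with explicit generators, and the enveloping algebra is a free module over it. The orthogonal Casimirs of Herranz and Santander generate it exactly when there is no $s\le N/2$ with $\omega_s=\omega_{N+1-s}=0$; each such $s$ requires a square root. In the symplectic family the centre is the algebra of invariants of an explicit action of a vector group. It is polynomial, and the enveloping algebra is free over it, if and only if the numbers $\min(r,N+1-r)$ with $\omega_r=0$ differ by at most one. The first exceptions occur for $N=5$.

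## 1. Introduction

For a semisimple Lie algebra, the centre of the enveloping algebra is a polynomial algebra, and the enveloping algebra is free over it by Kostant's theorem [2]. It is natural to ask how much of this survives a contraction. The quasi-simple or Cayley–Klein (CK) algebras, which depend on $N$ contraction coefficients, are the basic family in which to ask.

Herranz and Santander [1] constructed $[\frac{N+1}2]$ independent Casimirs for each orthogonal CK algebra and showed that no larger independent set exists. This count does not decide whether their Casimirs generate the centre, and sometimes they do not. For the Heisenberg algebra $so_{0,0}(3)$ they give the square of the central generator.

Generators are known at the two ends of the family. If exactly one coefficient vanishes, the algebra is a $\mathbf Z_2$-contraction. Its centre is polynomial by work of Panyushev [3] in the orthogonal and unitary cases and of Yakimova [4] in the symplectic case. Panyushev also conjectured freeness, and proved it for gradings whose odd part contains a regular nilpotent element. If all coefficients vanish, the orthogonal algebra consists of strictly triangular matrices. Its centre was found by Dixmier [5], and freeness is known as well [6]. To our knowledge, the centre has not been determined for general coefficients in any of the three classical families.

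The aim of this paper is to determine it in all three, and to decide exactly when Kostant's theorem holds. The algebras are described in section 2. Section 3 contains the results: Theorem 4 for the orthogonal family, Theorem 5 for the unitary family, and Theorems 6 and 8 for the symplectic family.

As in [3, 4], we pass from invariants to their highest components. We contract all the way to the flag algebra and there prove that the candidate generators form a regular sequence. In the symplectic case, contracted Casimirs of the simple algebra do not suffice. We use instead an approximate square root of the characteristic polynomial, whose ambiguity produces the vector group. Section 4 gives examples, including a centre with seven generators and one relation.

## 2. The families of quasi-simple algebras

Put $n=N+1\ge2$, $m=[n/2]$, $\bar a=n+1-a$ and $r^*=\min(r,n-r)$. Matrix indices run from $1$ to $n$. In the symbols $\Omega$ and $W$ quoted from [1] they run from $0$ to $N$.

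Let $g$ be $so(n)$, $u(n)$ or $sq(n)$, the antihermitian matrices over the reals, the complex numbers or the quaternions. For $a\le b$, let $g_{ab}$ consist of those supported at the positions $(a,b)$ and $(b,a)$. Give $g_{ab}$ the *multidegree* $\deg=(\deg_1,\dots,\deg_N)$, where $\deg_r=1$ if $a\le r<b$ and $\deg_r=0$ otherwise. The *height* is $\sum_r\deg_r$.

For real $\omega=(\omega_1,\dots,\omega_N)$, the CK algebra $g_\omega$ is the space $g$ with the bracket
$$[\xi,\eta]_\omega=\Big(\prod_r\omega_r^{\,\deg_r\xi\cdot\deg_r\eta}\Big)[\xi,\eta],\qquad \xi\in g_{ab},\ \eta\in g_{cd}.\tag{2.1}$$
This gives $so_\omega(n)$ of [1], $u_\omega(n)=su_\omega(n)\oplus\mathbf R$ of [7], and $sq_\omega(n)$ of [8]. Three cases stand out.

**(1)** If no $\omega_r$ vanishes, $g_\omega$ is a real form of $g\otimes\mathbf C$.

**(2)** If only $\omega_r$ vanishes, $g_\omega$ is the $\mathbf Z_2$-contraction associated with the splitting $n=r+(n-r)$.

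**(3)** If $\omega=0$, we obtain the *flag algebra* $g_0$.

## 3. The Casimir invariants

### 3.1 Polynomial invariants and their contraction

Let $S$ be the symmetric algebra of $g$, with Poisson bracket $\{\,,\}_\omega$; no subscript means $\omega=(1,\dots,1)$. Let $S^I_\omega\subset S$ be the algebra of invariants of $g_\omega$, and let $Z_\omega$ be the centre of $Ug_\omega$.

Symmetrization shows that $\operatorname{gr}Z_\omega=S^I_\omega$. Hence free homogeneous generators of $S_\omega^I$ lift to free generators of $Z_\omega$, and a homogeneous basis of $S$ over $S^I_\omega$ lifts to a basis of $Ug_\omega$ over $Z_\omega$. In all cases $Z_\omega\simeq S^I_\omega$ as algebras, by Duflo's theorem [9]. We therefore work in $S$.

We also extend scalars to $\mathbf C$. This is harmless, since the generators below are real up to a constant factor. Through the trace form, $S$ becomes the ring of polynomials in the entries of a generic matrix $X\in g\otimes\mathbf C$.

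Say that $d\in\mathbf N^N$ *bounds* $F=\sum c_MM\in S$ if $d-\deg M\in2\mathbf N^N$ for every monomial $M$ of $F$. In that case put
$$F^{[d]}=\sum c_M\,\omega^{(d-\deg M)/2}M .$$
If $\omega_r$ is treated as a variable with $\deg_r\omega_r=2$, then (2.1) is multihomogeneous. Therefore
$$F^{[d]}G^{[d']}=(FG)^{[d+d']},\qquad \{F^{[d]},G^{[d']}\}_\omega=\{F,G\}^{[d+d']}.\tag{3.1}$$
In particular $F^{[d]}\in S^I_\omega$ whenever $F$ is an invariant of $g$. We shall often use the vectors $p(k)$ defined by
$$p(k)_r=2\min(k,r^*).$$

For numerical $\omega$, write $\operatorname{in}F$ for the component of $F$ of greatest height. The value of $F^{[d]}$ at $\omega=0$, if non-zero, equals $\operatorname{in}F^{[d]}$ for every $\omega$. Similarly, $\{\,,\}_\omega$ is $\{\,,\}_0$ plus terms of lower height, so
$$\operatorname{in}S^I_\omega\subset S^I_0.\tag{3.2}$$

**Proposition 1.** *Let $P$ be a polynomial ring whose variables have positive degrees and integer heights. Let $f_1,\dots,f_l$ be homogeneous of positive degree, and suppose that the common zeros of the $\operatorname{in}f_i$ have codimension $l$.*

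*(a) The $f_i$ form a regular sequence, $P$ is a free graded module over the polynomial ring $\mathbf C[f]$, and $P\cap\mathbf C(f)=\mathbf C[f]$.*

*(b) If $A\supset\mathbf C[f]$ is a graded subalgebra of $P$ and $\operatorname{in}A\subset\mathbf C[\operatorname{in}f]$, then $A=\mathbf C[f]$.*

*Proof.* The $\operatorname{in}f_i$ form a regular sequence. So there are bihomogeneous elements $h_\alpha$, including $1$, such that the products $h_\alpha\prod(\operatorname{in}f_i)^{n_i}$ are a basis of $P$. By triangularity in the height, the products $h_\alpha\prod f_i^{n_i}$ are also a basis. This gives (a). For (b), subtract from a homogeneous $F\in A$ an element of $\mathbf C[f]$ with the same initial form, and use induction on the height. ∎

### 3.2 The flag algebras

For $i\le j\le[\frac{n+1}2]$, let $g^{ij}$ be the sum of the $g_{ab}$ with one index in $\{i,\bar i\}$ and the other in $\{j,\bar j\}$. The $g^{jj}$ are commuting subalgebras of $g_0$. Let $\Sigma$ be the space of matrices supported on the diagonal and the antidiagonal. It is the dual of $\bigoplus_j g^{jj}$.

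**Proposition 2.** *Restriction to $\Sigma$ embeds $S^I_0$ in the algebra of invariants of $\bigoplus_j g^{jj}$.*

*Proof.* The complement $\bigoplus_{i<j}g^{ij}$ is stable under the $g^{jj}$, so invariants restrict to invariants.

For $\eta\in\Sigma$, the spaces $g^{ij}$ with $i<j$ are mutually orthogonal for the form $\eta([\cdot,\cdot]_0)$. If $\eta$ is real, non-zero and supported on $g_{i\bar i}$, this form pairs $g_{ic}$ perfectly with $g_{c\bar i}$ for $c\in\{j,\bar j\}$, and so it is non-degenerate on $g^{ij}$. For generic $\eta\in\Sigma$ it is therefore non-degenerate on the whole complement. Thus $\Sigma$ and the tangent space to the coadjoint orbit of $\eta$ together span $g^*$. The orbits meeting $\Sigma$ then fill a dense set, and restriction is injective. ∎

Let $T$ be a generic $\ell\times\ell$ matrix and $1\le j\le\ell/2$. Split the indices into the first $j$, the middle ones and the last $j$, denoted $L$, $M$, $R$. Put
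$$\Delta_j=\det T_{LR},\qquad \Gamma_j=\operatorname{tr}\big(\operatorname{adj}(T_{LR})\,T_{LM}T_{MR}\big).$$
These involve only entries above the diagonal, and $\Gamma_{\ell/2}=0$. They are familiar from the semi-invariants of the Borel subalgebra [10]. If a dot denotes the derivative at $T$ in the direction $T^2$, then
$$\dot\Delta_j=\Gamma_j+(\operatorname{tr}T_{LL}+\operatorname{tr}T_{RR})\Delta_j.\tag{3.3}$$

**Proposition 3.** *The $\ell-1$ polynomials $\Delta_j$ $(j\le \ell/2)$ and $\Gamma_j$ $(j<\ell/2)$ form a regular sequence. Hence so does any subset of them.*

*Proof.* Put $k=[\ell/2]$. Let $A$, $P$, $Q$ be the upper right, upper left and lower right $k\times k$ blocks of $T$. For odd $\ell$, let $v$ be the first $k$ entries of the middle column and $v'$ the last $k$ entries of the middle row. For even $\ell$ put $v=v'=0$. By (3.3), the common zeros are given by
$$\Delta_j(A)=0,\qquad d\Delta_j(A)[PA+AQ+vv']=0\qquad(j\le k).\tag{3.4}$$
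In particular $A$ has rank $\rho<k$. Matrices of rank $\rho$ form a manifold $\mathcal M$ of codimension $(k-\rho)^2$, and $(P,Q)\mapsto PA+AQ$ maps onto its tangent space at $A$.

We claim that the equations $\Delta_j=d\Delta_j=0$ with $j\le\rho$ have codimension $2\rho$ in the tangent bundle of $\mathcal M$. Reverse the columns of $A$, and pull back by the submersion $(B,B')\mapsto BB'$, where $B$ and $B'$ have full rank and sizes $k\times\rho$ and $\rho\times k$. Give $B_{ab}$, $B'_{ab}$ and their differentials the height $-(a+b)^2$. This is the usual antidiagonal degeneration of minors (compare [11]). By the Cauchy–Binet formula, the initial forms of $\Delta_j$ and $d\Delta_j$ are, up to sign,
$$\pi_j=\prod_{a+b=j+1}B_{ab}B'_{ab}\qquad\text{and}\qquad d\pi_j .$$
These two are coprime because $\pi_j$ is square-free, and different $j$ involve disjoint variables. Proposition 1 proves the claim.

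When $v=v'=0$, the solutions of (3.4) with $A\in\mathcal M$ thus have codimension at least
$$(k-\rho)^2+2\rho=2k-1+(k-\rho-1)^2 .$$
This settles even $\ell$. For odd $\ell$, the term $vv'$ makes the linear equations on $(P,Q)$ inhomogeneous, which cannot increase the dimension of their solution set. So the same bound holds, and it is at least $2k$ unless $\rho=k-1$. In that case the equation for $j=k$ reads $v'\operatorname{adj}(A)v=0$. It is a non-trivial condition on $(v,v')$ for every $A$, and it supplies the missing unit. ∎

### 3.3 The case of orthogonal algebras

Let $\mathcal C_s$ ($1\le s<n/2$) and, for even $n$, $\mathcal C$ be the Casimirs of [1, Theorem 2]. The symbol of $\mathcal C_s$ is $\chi_s^{[p(s)]}$, where $\chi_s$ is the sum of the principal $2s\times2s$ minors of $X$. Indeed, both are multihomogeneous of multidegree $p(s)$, and they agree at $\omega=(1,\dots,1)$. Likewise the symbol of $\mathcal C$ is $\pm\operatorname{Pf}(X)^{[p(m)/2]}$.

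A monomial of $\chi_s$ has $\deg_s=\deg_{n-s}=2s$ only if all its factors join one of the first $s$ indices to one of the last $s$. These monomials sum to $\Delta_s(X)^2$. So the initial form of the symbol of $\mathcal C_s$ is $\Delta_s^2$, and for $\mathcal C$ it is $\pm\Delta_m$.

If $\omega_s=\omega_{n-s}=0$, the symbol of $\mathcal C_s$ is exactly $\Delta_s^2$. Then $\Delta_s$ is itself invariant. Its symmetrization is, up to sign, the element
$$W_{(s)}=W_{0\,1\dots(s-1)\,(N-s+1)\dots N}$$
of [1], and $\mathcal C_s=W_{(s)}^2$.

**Theorem 4.** *For every $\omega$, the centre of $U so_\omega(n)$ is the polynomial algebra on the following $m$ elements:*

- *$\mathcal C_s$, for each $s<n/2$ with $(\omega_s,\omega_{n-s})\ne(0,0)$;*
- *$W_{(s)}$, for each $s<n/2$ with $\omega_s=\omega_{n-s}=0$;*
- *$\mathcal C$, if $n$ is even.*

*The enveloping algebra is a free module over its centre.*

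*Proof.* On $\Sigma$ we have $\Delta_s=\pm X_{1\bar1}\cdots X_{s\bar s}$. So Proposition 2 gives $S^I_0\subset\mathbf C(\Delta_1,\dots,\Delta_m)$. Propositions 3 and 1(a) then give Dixmier's result $S^I_0=\mathbf C[\Delta_1,\dots,\Delta_m]$.

Now suppose that $\omega_r\ne0$ and $r^*=s<n/2$. Let $\xi$ be the standard generator of $g_{r,r+1}$. By (2.1), $(\operatorname{ad}\xi)^2=-\omega_r$ on those $g_{ab}$ with exactly one index in $\{r,r+1\}$, and $\operatorname{ad}\xi=0$ on the others. The inner automorphism $\exp(\pi\omega_r^{-1/2}\operatorname{ad}\xi)$ therefore changes the sign of the former and fixes the latter.

This automorphism preserves heights and fixes $S^I_\omega$, so it fixes $\operatorname{in}S^I_\omega$. It changes the sign of $\Delta_s$ and of no other $\Delta_j$. By (3.2), the elements of $\operatorname{in}S^I_\omega$ are thus polynomials in the $\Delta_j$ that are even in every such $\Delta_s$. These are exactly the polynomials in the initial forms of the proposed generators. Those forms are a regular sequence, and Proposition 1 completes the proof. ∎

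In particular, $Z_\omega$ has rank $2^c$ over the algebra generated by the Casimirs of [1], where $c$ is the number of $s<n/2$ with $\omega_s=\omega_{n-s}=0$.

### 3.4 The case of unitary algebras

Here $X$ is a generic $n\times n$ matrix. The sum of its principal $j\times j$ minors is bounded by $p([j/2])$, because a permutation crosses the gap between $r$ and $r+1$ equally often in both directions. Let $c_j\in S^I_\omega$ be the resulting invariant (3.1).

**Theorem 5.** *For every $\omega$, the centre of $Uu_\omega(n)$ is the polynomial algebra on the symmetrizations of $c_1,\dots,c_n$. For $su_\omega(n)$, set $c_1=0$ and use $c_2,\dots,c_n$. In both cases the enveloping algebra is free over its centre.*

*Proof.* Take first $\omega=0$, and let $\Delta'_s,\Gamma'_s$ be the corner polynomials of the transpose of $X$. For $j=2s$ or $2s+1$, the terms of multidegree $p(s)$ come from minors containing the first $s$ and the last $s$ indices, with $X_{LL}$ and $X_{RR}$ replaced by zero. Taking a Schur complement gives $c_1=\operatorname{tr}X$ and
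$$c_{2s}=(-1)^s\Delta_s\Delta_s',\qquad c_{2s+1}=(-1)^s\big(\Delta_s\Delta'_s\operatorname{tr}X_{MM}-\Delta'_s\Gamma_s-\Delta_s\Gamma'_s\big).\tag{3.5}$$

At a common zero of the $c_j$, the trace vanishes. For each $s<n/2$, one of the pairs $(\Delta_s,\Delta_s')$, $(\Delta_s,\Gamma_s)$, $(\Delta'_s,\Gamma'_s)$ vanishes. For $s=n/2$, one of $\Delta_s,\Delta'_s$ vanishes. The trace, the unprimed polynomials and the primed polynomials involve disjoint variables. By Proposition 3, the common zeros have codimension $n$.

For $j\le m$, the invariants of $g^{jj}$ are the polynomials in $X_{j\bar j}X_{\bar jj}$ and $X_{jj}+X_{\bar j\bar j}$. Indeed, commuting with $X_{j\bar j}$ removes the dependence on $X_{jj}-X_{\bar j\bar j}$, and commuting with $X_{jj}$ forces equal degrees in $X_{j\bar j}$ and $X_{\bar jj}$. For odd $n$, the middle diagonal entry is one further invariant.

On $\Sigma$ we have $\Gamma_s=\Gamma'_s=0$, so (3.5) expresses all these invariants rationally through the $c_j$. Propositions 2 and 1(a) give $S^I_0=\mathbf C[c_1,\dots,c_n]$. For general $\omega$, apply (3.2) and Proposition 1. The case of $su_\omega(n)$ follows from $u_\omega(n)=su_\omega(n)\oplus\mathbf R$. ∎

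### 3.5 The case of symplectic algebras

Now $X$ is an $n\times n$ array of $2\times2$ blocks with $X_{ba}=-X_{ab}^\#$, where $\#$ denotes the adjugate. Define $\chi$ by $\det(1+vX)=\chi(v^2)$, and put
$$E_k=\sum_{I<J}\det X_{IJ},\qquad E(u)=\sum_{k=0}^mE_ku^k,\qquad \chi(u)-E(u)^2=\sum_{j=1}^nB_ju^j .$$
The first sum runs over pairs of $k$-element sets of block indices with $\max I<\min J$, and $E_0=1$. For a single contraction, a correction of the coefficients of $\chi$ was already needed in [4].

Put $q(j)_r=2\min(j-1,2r^*)$. We claim that, for $\xi\in g_{ab}$,
$$p(k)\text{ bounds }E_k,\qquad q(j)\text{ bounds }B_j,\qquad \deg\xi+p(k-1)\text{ bounds }\{\xi,E_k\}.\tag{3.6}$$
The parities are correct because $\chi$ and $E$ are fixed under conjugation by diagonal sign matrices. Counting rows and columns gives the first bound, and also $\deg_rB_j\le4r^*$.

For the rest, fix $r$ and keep only the entries of $X$ with $\deg_r=1$. They form an $r\times(n-r)$ quaternionic matrix $V$. Then $E_k$ becomes $\sum_{I,J}\det V_{IJ}$. This is the pairing of $\bigwedge^{2k}V$ with the $k$-th divided powers of two symplectic forms, so it is invariant under $sq(r)\oplus sq(n-r)$. Reducing $V$ to diagonal form by singular value decomposition shows that $\chi=E^2$ on such matrices. Hence $\deg_rB_j<2j$, which completes the second bound.

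The third bound is automatic if $k>r^*$. Suppose that $k\le r^*$. We must exclude terms of $\{\xi,E_k\}$ with $\deg_r=\deg_r\xi+2k$. If $\deg_r\xi=1$, this exceeds the total degree $2k$. If $\deg_r\xi=0$, these terms vanish by the invariance just noted. This proves (3.6).

Define
$$e_k=E_k^{[p(k)]},\qquad\beta_j=B_j^{[q(j)]},\qquad\theta_k(\xi)=\{\xi,E_k\}^{[\deg\xi+p(k-1)]},$$
and, for $1\le k\le m$ and $0\le i\le m$,
$$\sigma_k=\omega^{(p(k)-p(k-1))/2},\qquad\tau_{ik}=\omega^{(q(i+k)-p(i)-p(k-1))/2}.$$
All exponents are non-negative. The monomial $\sigma_k$ contains $\omega_r$ exactly when $r^*\ge k$. The monomial $\tau_{ik}$ contains $\omega_r$ exactly when $r^*$ lies strictly between $i$ and $k-1$.

On $\mathcal P=\mathbf C[x_1,\dots,x_m,y_1,\dots,y_n]$, with $x_0=1$, consider the locally nilpotent derivations
$$\partial_k=\sigma_k\frac{\partial}{\partial x_k}-2\sum_{i=0}^m\tau_{ik}\,x_i\frac{\partial}{\partial y_{i+k}},\qquad k=1,\dots,m.\tag{3.7}$$
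They commute, since $\sigma_k\tau_{kl}=\sigma_l\tau_{lk}$. Let $\mathcal P^\partial$ be their common kernel.

**Theorem 6.** *For every $\omega$, the substitution $x_k\mapsto e_k$, $y_j\mapsto\beta_j$ is an isomorphism of $\mathcal P^\partial$ onto the algebra $S^I_\omega$ of $sq_\omega(n)$. Hence $Z_\omega\otimes\mathbf C\simeq\mathcal P^\partial$.*

To prepare the proof, note that $\{\xi,\chi\}=0$ and (3.1) give
$$\{\xi,P(e,\beta)\}_\omega=\sum_k\theta_k(\xi)\,(\partial_kP)(e,\beta)\qquad(P\in\mathcal P).\tag{3.8}$$
Adjoin variables $z_1,\dots,z_m$, with $z_k$ of degree $2k$ and multidegree $p(k-1)$. Define a homomorphism $\Psi:\mathcal P\to S[z]$ and derivations of $S[z]$ by
$$\Psi(P)=\Big(\exp\big(\textstyle\sum_k z_k\partial_k\big)P\Big)(e,\beta),\qquad\tilde\xi=\{\xi,\cdot\}_\omega-\sum_k\theta_k(\xi)\frac\partial{\partial z_k}.$$
Let $K_\omega$ be the common kernel of all the $\tilde\xi$. By (3.8), $\Psi(\mathcal P)\subset K_\omega$.

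**Proposition 7.** *For $\omega=0$, the common zeros of the $\Psi(x_k)$ and $\Psi(y_j)$ have codimension $m+n$, and $K_0=\Psi(\mathcal P)$.*

*Proof.* At $\omega=0$ we have $\Psi(x_k)=e_k$ and
$$\Psi(y_{2k-1})=\beta_{2k-1}-2e_{k-1}z_k,\qquad\Psi(y_{2k})=\beta_{2k}-2e_kz_k-2e_{k-1}z_{k+1}.\tag{3.9}$$
Here $z_{m+1}=0$, and $y_{n+1}$ and $\beta_{n+1}$ are read as zero.

*Step 1: restriction to $\Sigma$.* Write $a_k=X_{k\bar k}$ and $h_i=X_{ii}$. For $k\le m$ put
$$\nu_k=\det a_k,\qquad\lambda_k=\det h_k+\det h_{\bar k},\qquad\mu_k=\operatorname{tr}(h_ka_kh_{\bar k}a_k^\#),$$
$$w_k=\det(h_ka_k+a_kh_{\bar k})=\nu_k\lambda_k-\mu_k.$$
Let $\lambda_{m+1}$ be $\det h_{m+1}$ for odd $n$ and zero for even $n$.

The algebra $g^{kk}$ is $iso(4)$, and its invariants are generated by the classical Casimirs $\nu_k$ and $w_k$. For odd $n$, the middle algebra $sq(1)$ contributes the invariant $\lambda_{m+1}$.

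On $\Sigma$ we have $E=\prod_k(1+\nu_ku)$ and
$$\chi=(1+\lambda_{m+1}u)\prod_{k=1}^m\big[(1+\nu_ku)^2+\lambda_ku+(\mu_k+\det h_k\det h_{\bar k})u^2\big].$$
Multidegree $q(2k+1)$ means degree $4$ in each of $a_1,\dots,a_k$ and degree $0$ in the other $a_i$. Multidegree $q(2k)$ is the same, except for degree $2$ in $a_k$. So, with $\kappa_k=\lambda_{k+1}+\dots+\lambda_{m+1}$,
$$e_k=\nu_1\cdots\nu_k,\qquad\beta_{2k+1}=e_k^2\kappa_k,\qquad\beta_{2k}=2e_{k-1}e_k\kappa_k+e_{k-1}^2\mu_k\qquad\text{on }\Sigma.\tag{3.10}$$
By (3.8) and (3.9), the element
$$F_k=e_k^2\beta_{2k-1}-e_{k-1}e_k\beta_{2k}+e_{k-1}^2\beta_{2k+1}\qquad(1\le k\le m)$$
is invariant and lies in $\Psi(\mathcal P)$. The same holds for $e_k$ and $\beta_{2m+1}$. By (3.10), $F_k$ restricts to $e_{k-1}^3e_kw_k$. Proposition 2 now shows that $S^I_0$ lies in the fraction field of $\Psi(\mathcal P)$.

*Step 2: a second formula for $F_k$.* Taking block lower triangular parts identifies $g_0$ with the block lower triangular $2n\times2n$ matrices having traceless diagonal blocks. A point $X$ of $g_0^*$ is then represented by its block upper triangular part $T$, with the diagonal blocks halved. The coadjoint action is conjugation by block lower triangular matrices $G$ with diagonal blocks $G_i\in SL_2$, taken modulo strictly lower blocks and scalar diagonal blocks.

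We have $e_k=\Delta_{2k}(T)$ and, by (3.3), $\dot e_k=\Gamma_{2k}(T)$. Let $D_k$ be $e_{k-1}$ times the Schur complement of the upper right corner of $T$ of size $2k-2$ in the corner of size $2k$. It is a polynomial $2\times2$ matrix with $\det D_k=e_{k-1}e_k$, and one of its entries is $\pm\Delta_{2k-1}(T)$.

Conjugation by $G$ multiplies both $D_k$ and $\dot D_k$ by $G_k$ on the left and $G_{\bar k}^{-1}$ on the right. Adding strictly lower or scalar diagonal blocks to $T$ leaves $D_k$ unchanged and adds a multiple of $D_k$ to $\dot D_k$. So the discriminant of the binary form $\det(\alpha D_k+\alpha'\dot D_k)$ is invariant.

On $\Sigma$ we have $\dot e_k=0$, $D_k=e_{k-1}a_k$ and $\dot D_k=\frac12e_{k-1}(h_ka_k+a_kh_{\bar k})$. The discriminant therefore restricts to $-e_{k-1}^3e_kw_k$, and Proposition 2 yields
$$F_k=4e_{k-1}e_k\det\dot D_k-(\dot e_{k-1}e_k+e_{k-1}\dot e_k)^2.\tag{3.11}$$

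The determinants $e_k$ are distinct irreducible polynomials. Reducing (3.11) modulo $e_k$ gives the first formula below, for some polynomial $\gamma_k$; we set $\gamma_0=\beta_1$. Substituting it back into (3.11) gives the second:
$$\beta_{2k+1}=-\dot e_k^2+e_k\gamma_k,\qquad\beta_{2k}=2\dot e_{k-1}\dot e_k-4\det\dot D_k+e_k\gamma_{k-1}+e_{k-1}\gamma_k.\tag{3.12}$$

*Step 3: the codimension.* Suppose that $m\ge2$. The equations $\Psi(y_1)=\Psi(y_2)=0$ determine $z_1$ and $z_2$. So it suffices to show that
$$\mathcal N=\{e_1=\dots=e_m=\beta_3=\dots=\beta_n=0\}$$
has codimension at least $m+n-2$.

By (3.12), all $\dot e_k$ vanish on $\mathcal N$, and $\det\dot D_k=0$ there for $2\le k\le m$. For these $k$, the pencil spanned by $D_k$ and $\dot D_k$ consists of singular $2\times2$ matrices. It therefore has a common left or right null vector. By choosing $G_k$ or $G_{\bar k}$ from a fixed curve in $SL_2$, we can arrange that $\Delta_{2k-1}=\dot\Delta_{2k-1}=0$. The choices for different $k$ do not interfere.

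Hence $\mathcal N$ is covered by finitely many $(m-1)$-parameter families of conjugates of
$$\{\Delta_j(T)=\Gamma_j(T)=0:\ 2\le j\le2m\}.$$
The entries of $T$ above the diagonal are independent coordinates. By Proposition 3 with $\ell=2n$, this set has codimension $(2m-1)+(n-2)$. Subtracting $m-1$ gives the required bound.

Suppose that $m=1$. Then $\Psi(y_1)=0$ determines $z_1$. The equation $e_1=0$, together with $\dot e_1=0$ when $n=3$, imposes $n-1$ conditions on the off-diagonal blocks. The part of $\beta_2$ quadratic in the diagonal blocks involves no off-diagonal block other than $a_1$, by its multidegree. By (3.10) it equals $\mu_1$ where $e_1=0$, and this is a non-zero polynomial in $h_1,h_n$ unless $a_1=0$. Since $a_1=0$ has codimension $4$, the total codimension is $n+1$.

*Step 4: the kernel.* After inverting $e_1,\dots,e_m$, we may replace each variable $z_k$ by $\Psi(y_{2k-1})/e_{k-1}$, which is killed by all $\tilde\xi$. An element of $K_0$ is then a polynomial in these new variables with coefficients in $S^I_0[e_1^{-1},\dots,e_m^{-1}]$. By Step 1 it lies in the fraction field of $\Psi(\mathcal P)$. By Step 3 and Proposition 1(a) it lies in $\Psi(\mathcal P)$. ∎

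*Proof of Theorem 6.* With $\omega$ regarded as a variable, $\Psi(x_k)$, $\Psi(y_j)$ and $\tilde\xi$ are multihomogeneous. For numerical $\omega$, their components of greatest height are therefore their values at $\omega=0$. In particular $\operatorname{in}K_\omega\subset K_0$.

Propositions 7 and 1 show that $\Psi$ is an isomorphism onto $K_\omega$, and that $S[z]$ is free over $K_\omega$. Now $S^I_\omega=K_\omega\cap S$. Since $\partial\Psi(P)/\partial z_k=\Psi(\partial_kP)$, the element $\Psi(P)$ lies in $S$ exactly when $P\in\mathcal P^\partial$. In that case $\Psi(P)=P(e,\beta)$. ∎

It remains to decide when this algebra is polynomial. Put $\Lambda=\{r^*:\omega_r=0\}$, $s=\min\Lambda$ and $t=\max\Lambda$, with $s=t=0$ if $\Lambda$ is empty.

**Theorem 8.** *For $sq_\omega(n)$ the following are equivalent:*

*(i) $t-s\le1$;*

*(ii) $Z_\omega$ is a polynomial algebra;*

*(iii) the enveloping algebra is a free $Z_\omega$-module.*

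*In that case $Z_\omega$ has free generators of orders $2,4,\dots,2n$.*

*Proof.* We have $\sigma_k\ne0$ exactly when $k>t$, so these $\partial_k$ translate the corresponding $x_k$. Setting $x_{t+1}=\dots=x_m=0$ therefore identifies $\mathcal P^\partial$ with the invariants of $R[y_1,\dots,y_n]$, where $R=\mathbf C[x_1,\dots,x_t]$, under the action
$$y_j\mapsto y_j-2\sum_{i+k=j}\tau_{ik}x_iz_k\qquad(0\le i\le t,\ 1\le k\le t).\tag{3.13}$$
Here $\tau_{ik}\neq0$ exactly when no element of $\Lambda$ lies strictly between $i$ and $k-1$.

*(i) implies (ii) and (iii).* We have $\tau_{0k}\ne0$ for all $k\le t$. So (3.13) is triangular on $y_1,\dots,y_t$, and $y_1=\dots=y_t=0$ is a global slice. Thus $\mathcal P^\partial$ is freely generated by the invariants that restrict to $x_1,\dots,x_t,y_{t+1},\dots,y_n$ on the slice, and $\mathcal P$ is a polynomial ring over $\mathcal P^\partial$. It follows that $S[z]$ is free over $S^I_\omega$. So is its graded direct summand $S$.

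*(ii) implies (i).* Suppose that $t\ge s+2$. Grade the invariants of (3.13) also by their degree in $y$. The part of degree $0$ is $R$. The part of degree $1$ is the kernel of the map $\varphi:R^n\to R^t$ with matrix $(\tau_{j-k,k}\,x_{j-k})$. If the invariants formed a polynomial algebra, they would have bihomogeneous free generators, and $\ker\varphi$ would be a free $R$-module. Then $\operatorname{coker}\varphi$ would have projective dimension at most $2$. We show that it is non-zero and supported in codimension at least $3$, which is a contradiction.

A point $x$ lies in the support exactly when some $z\ne0$ satisfies
$$\sum_{i+k=j}\tau_{ik}x_iz_k=0\quad\text{for all }j.\tag{3.14}$$
The origin is such a point, because $0<s<t-1$ gives $\tau_{0t}=0$.

Given a solution of (3.14), let $k$ be least with $z_k\ne0$. Let $b$ be the least element of $\Lambda$ greater than $k-1$. Let $a$ be the greatest element of $\Lambda$ less than $k-1$, or $0$ if there is none. Then $\tau_{ik}\ne0$ for $a\le i\le b$.

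Suppose that $x_i\ne0$ for some $i\in[a,b]$, and take the least such $i$. In equation $j=i+k$, any other non-zero term has indices $k'>k$ and $i'<i$. If $i'\ge a$, then $x_{i'}=0$. If $i'<a$, then $i'<a<k'-1$ and $\tau_{i'k'}=0$. So the equation has exactly one non-zero term, which is impossible.

Hence $x_a=\dots=x_b=0$. Since $x_0=1$, we have $1\le a<k-1<b$. At least three coordinates therefore vanish at every point of the support.

*(iii) implies (ii).* If $Ug_\omega$ is free over $Z_\omega$, then $Z_\omega$ is a direct summand of it. Every $Z_\omega$-module $M$ is then a summand of $Ug_\omega\otimes_{Z_\omega}M$. The latter has projective dimension at most $\dim g$ over $Ug_\omega$, hence also over $Z_\omega$. So $Z_\omega\simeq S^I_\omega$ is a connected graded commutative algebra of finite global dimension, and such an algebra is polynomial. ∎

## 4. Examples

### 4.1 Orthogonal algebras with $N=4$

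The relevant pairs of coefficients are $(\omega_1,\omega_4)$ and $(\omega_2,\omega_3)$. The de Sitter, anti-de Sitter, Poincaré, Newton–Hooke and Galilei algebras have $\omega_3=\omega_4=1$. For all of them, the operators $\mathcal C_1,\mathcal C_2$ tabulated in [1] generate the centre.

For the Carroll algebra $so_{0,1,1,0}(5)$, the generators are $\Omega_{04}$ and $\mathcal C_2$. For $so_{1,0,0,1}(5)$ they are $\mathcal C_1$ and
$$W_{0134}=\Omega_{04}\Omega_{13}-\Omega_{14}\Omega_{03}.$$
For the flag algebra they are $\Omega_{04}$ and $W_{0134}$.

### 4.2 Symplectic algebras with $N\le5$

For $N\le4$ we have $\Lambda\subset\{1,2\}$, so the centre is always polynomial. For $N=5$ it fails to be polynomial exactly when $\omega_3=0$ and $\omega_1\omega_5=0$.

Take $\omega=(0,1,0,1,1)$. Up to the factor $-2$, the derivations (3.7) are
$$\partial_{y_1}+x_1\partial_{y_2},\qquad\partial_{y_2}+x_1\partial_{y_3}+x_2\partial_{y_4}+x_3\partial_{y_5},\qquad x_1\partial_{y_4}+x_2\partial_{y_5}+x_3\partial_{y_6}.$$
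Put $y'=y_2-x_1y_1$. The common kernel of the first two is the polynomial ring on $x_1,x_2,x_3$ and
$$v_0=y_3-x_1y',\qquad v_1=y_4-x_2y',\qquad v_2=y_5-x_3y',\qquad v_3=y_6.$$
The third kills $v_0$ and sends $v_i$ to $x_i$ for $i=1,2,3$.

By the first fundamental theorem for $SL_2$, the final kernel is generated by $x_1,x_2,x_3,v_0$ and the three minors $M_{ij}=x_iv_j-x_jv_i$, $1\le i<j\le3$. The centre of $Usq_{0,1,0,1,1}(6)$ thus needs seven generators, of orders $2,4,6,6,12,14,16$. They satisfy the single relation
$$x_1M_{23}-x_2M_{13}+x_3M_{12}=0.$$

## 5. Concluding remarks

Kostant's theorem holds for every orthogonal and unitary CK algebra, and for a symplectic one precisely when $t-s\le1$. With a single vanishing coefficient, this proves the freeness (equivalently, equidimensionality) part of Panyushev's conjecture [3] for the symmetric pairs
$$(so_n,\,so_r\oplus so_{n-r}),\qquad(gl_n,\,gl_r\oplus gl_{n-r}),\qquad(sp_{2n},\,sp_{2r}\oplus sp_{2n-2r}),$$
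for all $r$ and $n$. Section 4.2 shows that two commuting contractions can destroy polynomiality even though each one separately preserves it.

Two questions are not settled here. When $t-s\ge2$, Theorem 6 identifies the centre with the invariants of the linear action (3.13), but we have not proved in general that this algebra is finitely generated. The exceptional CK algebras associated with the octonions have not been considered.
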